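\documentclass[11pt]{article}

\usepackage{amsmath,amsfonts,latexsym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Prob}{{\mathbb P}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\tu}{\,{\scriptstyle \bigtriangleup}\,}
\newcommand{\td}{\,{\scriptstyle \bigtriangledown}\,}

\begin{document}

\begin{center}
{\Large\bf A short proof of the representation theorem\\[2pt]
for random walks in a Weyl chamber}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\begin{abstract}
O'Connell and Yor (2002) showed that a certain path-transformation $G^{(k)}$
turns a random walk on $\Z_+^k$ with ordered drifts into the same walk
conditioned to remain in the Weyl chamber. O'Connell (2003) identified
$G^{(k)}$ with Robinson-Schensted column insertion and, from this, found the
joint law of the walk and its transform for arbitrary drifts. We give short,
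self-contained proofs of these results. The main observation is that a crude
upper bound is enough. By summing geometric series, the law of the transformed
walk is seen to be at most $1/C$ times the law of the walk, for an explicit
constant $C$. This constant is exactly the probability that the walk remains
in the chamber, and the representation theorem follows. The argument needs
no tableaux, no output theorem for queues and no boundary theory. The
identification with column insertion is proved separately, by erasing the
largest letter.
\end{abstract}

\section{Introduction and summary}

Fix $k\ge 2$ and a probability vector $p=(p_1,\ldots,p_k)$. Let $X$ be the
random walk on $\Z_+^k$ which starts at the origin and has independent steps,
equal to the $i^{th}$ basis vector $e_i$ with probability $p_i$. Write $P$ for
its transition matrix, and $A$ for the event that it remains forever in the
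Weyl chamber
$$W=\{u\in\R^k:\ u_1\le\cdots\le u_k\}.$$
Let $\hat X=G^{(k)}(X)$, where $G^{(k)}$ is the path-transformation of
O'Connell and Yor~\cite{oy}, defined in Section 2. Their extension of Pitman's
theorem~\cite{pitman}, in the form given in~\cite[Theorem 1.1]{oc}, reads:

\begin{theorem}\label{rep}
If $p_1<\cdots<p_k$, then the law of $\hat X$ is the conditional law of $X$
given $A$.
\end{theorem}

O'Connell~\cite{oc} showed that $G^{(k)}$ computes the Robinson-Schensted
algorithm (Theorem~\ref{rs} below). He deduced the following result, in which
the drifts need not be ordered~\cite[Corollaries 6.2 and 6.5]{oc}. The
notation is explained at the end of this section.

\begin{theorem}\label{joint}
Let $p$ be arbitrary. If $\gamma$ is a chamber path of length $n$ ending at
$u$, then for all $v\in\Z_+^k$,
\begin{equation}\label{jl}
\Prob(\hat X[0,n]=\gamma,\ X(n)=v)=\kappa_{u^*v}\,p^v .
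\end{equation}
Consequently, $\hat X$ is a Markov chain on
$\{u\in W\cap\Z_+^k:\ s_{u^*}(p)>0\}$ with transition matrix
$$\hat P(u,u')=\frac{s_{u'^*}(p)}{s_{u^*}(p)}\,
1_{\{u'-u\in\{e_1,\ldots,e_k\}\}} .$$
The conditional law of $X(n)$ given $\hat X[0,n]$ is $J(\hat X(n),\cdot)$,
where $J(u,v)=\kappa_{u^*v}\,p^v/s_{u^*}(p)$, and $\hat PJ=JP$.
\end{theorem}

The purpose of this paper is to prove these three theorems more simply. Here
is the argument for Theorem~\ref{rep}. The map $G^{(k)}$ is computed by a
network of queues, one for each pair $i<j$. Up to time $n$, the input to the
network is determined by its output and the final queue-lengths $q_{ij}$, and
each customer left in queue $(i,j)$ contributes a factor $p_i/p_j$ to the
probability of that input. Summing over all $q_{ij}\ge0$, whether or not they
can occur, gives
\begin{equation}\label{idea}
\mbox{law of }\hat X\ \le\ \frac1C\,(\mbox{law of }X),\qquad\mbox{where }
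C=\prod_{i<j}\Bigl(1-\frac{p_i}{p_j}\Bigr).
\end{equation}
Now $\hat X$ remains in $W$, and a gambler's ruin calculation gives
$\Prob(A)=C$. So the law of $\hat X$ is bounded above by the conditional law of
$X$ given $A$. Both have total mass one, and hence they are equal.
Theorem~\ref{joint} follows on comparing the coefficients of two polynomials
in $p$.

Several proofs of Theorem~\ref{rep} and its variants are known. The original
one~\cite{oy} uses an extension of Burke's theorem for stationary queues in
series, a formula for the total queue-length in terms of the future output, and
an induction on conditional laws. The proof in~\cite{oc} uses
Theorem~\ref{rs}, the bijectivity of the Robinson-Schensted correspondence, and
the Martin boundary analysis of~\cite{kor}. Biane, Bougerol and
O'Connell~\cite{bbo} treat Brownian motion in general Weyl chambers, both by a
duality for paths and by Littelmann's path model. Lecouvey, Lesigne and
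Peign\'e use crystals, together with a renewal theorem in~\cite{llp1} and Weyl
group symmetry in~\cite{llp2}. Dauvergne, Nica and Vir\'ag~\cite{dnv} obtain the
version for Bernoulli walks from a bijectivity theorem for RSK. In one form or
another, these arguments all determine exactly which inputs lead to a given
output. The inequality (\ref{idea}) allows us to omit that step.

The ingredients we use are known, although we prove them all. The recovery of a
path from its transform and finitely many parameters appears
in~\cite[Section 2]{bbo}. The formula for $\Prob(A)$ can be found
in~\cite{llp1,llp2,chhaibi} and is a form of the reflection
principle~\cite{gz}. The rule in Lemma~\ref{rule} is familiar as a description
of column insertion; see~\cite[Section 2]{op} and~\cite[Section 7]{bp}. What
appears to be new is the comparison argument based on (\ref{idea}).

The paper is arranged as follows. Section 2 describes $G^{(k)}$ as a network
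of queues. Section 3 identifies it with column insertion, and Section 4
contains an example; the later proofs use neither of these two sections. In
Section 5 we compute $\Prob(A)$, and in Section 6 we prove Theorems~\ref{rep}
and~\ref{joint}. Some remarks are collected in Section 7.

{\em Some notation:}
The origin is denoted by $o$. We write $u^v=\prod_iu_i^{v_i}$ and
$u^*=(u_k,\ldots,u_1)$, and $x[0,n]$ for the restriction of a path $x$ to the
times $0,\ldots,n$. A {\em chamber path} starts at $o$, has steps in
$\{e_1,\ldots,e_k\}$ and stays in $W$. For $u\in W\cap\Z_+^k$, the Schur
polynomial $s_{u^*}$ and its coefficients are defined by
\begin{equation}\label{schur}
s_{u^*}(p)=\frac{\det\bigl(p_j^{\,u_i+i-1}\bigr)}{\prod_{i<j}(p_j-p_i)}
=\sum_v\kappa_{u^*v}\,p^v .
\end{equation}
The $\kappa_{u^*v}$ are the Kostka numbers. It is classical that they count the
semistandard tableaux of shape $u^*$ and weight $v$~\cite[I.5]{macdonald}, but
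our proofs of the three theorems do not use this.

\section{The path-transformation}

Let $\Lambda_k$ be the set of paths $x:\Z_+\to\Z_+^k$ which start at $o$ and
have steps in $\{o,e_1,\ldots,e_k\}$, and let $\Pi_k$ consist of those with no
zero step. We refer to a step $e_a$ as the {\em letter} $a$. For
$f,g\in\Lambda_1$, put
$$(f\tu g)(n)=\min_{0\le m\le n}[f(m)+g(n)-g(m)],$$
$$(f\td g)(n)=\max_{0\le m\le n}[f(m)+g(n)-g(m)].$$
Repeated operations are read from left to right. The map $G^{(1)}$ is the
identity and, for $k\ge2$,
\begin{align}\label{def}
G^{(k)}(x)=\bigl(&x_1\tu\cdots\tu x_k,\nonumber\\
&G^{(k-1)}(x_2\td x_1,\ x_3\td(x_1\tu x_2),\ \ldots,\
x_k\td(x_1\tu\cdots\tu x_{k-1}))\bigr).
\end{align}

For $i<j$, let $G_{ij}$ replace the coordinates $(x_i,x_j)$ by
$(x_i\tu x_j,\ x_j\td x_i)$ and leave the others alone. Applying
$G_{12},\ldots,G_{1k}$ in turn puts $x_1\tu\cdots\tu x_k$ in the first
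coordinate, and the argument of $G^{(k-1)}$ in (\ref{def}) in the remaining
ones. Thus $G^{(k)}$ is obtained by applying all the $G_{ij}$ in lexicographic
order:
\begin{equation}\label{lex}
G_{12},\ldots,G_{1k},\quad G_{23},\ldots,G_{2k},\quad\ldots,\quad G_{k-1,k}.
\end{equation}

Each $G_{ij}$ is a queue, in which the letter $i$ is an arrival and the letter
$j$ is a service. Indeed, directly from the definitions,
\begin{equation}\label{one}
G_{ij}x=x-q\,(e_i-e_j),\qquad
q(n)=(x_i-x_j)(n)-\min_{0\le m\le n}(x_i-x_j)(m).
\end{equation}
The queue-length $q$ starts at zero, rises by one at each letter $i$, and falls
by one at each letter $j$ unless it is already zero. So, by (\ref{one}), the
pair (old queue-length, input letter) is converted into the pair (new
queue-length, output letter) according to the rule
\begin{equation}\label{inv}
(q,i)\mapsto(q+1,j),\qquad (q+1,j)\mapsto(q,i),\qquad (0,j)\mapsto(0,j),
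\end{equation}
where $q\ge0$. Other letters, and zero steps, pass through without any effect.
In particular, $G^{(k)}$ preserves $\Lambda_k$ and $\Pi_k$, and its output up
to time $n$ depends only on its input up to time $n$.

Denote by $q_{ij}(n)$ the length, at time $n$, of the queue $G_{ij}$ in the
network (\ref{lex}).

\begin{lemma}\label{back}
Let $x\in\Pi_k$ and $z=G^{(k)}(x)$. Then
\begin{equation}\label{cons}
x(n)=z(n)+\sum_{i<j}q_{ij}(n)\,(e_i-e_j),
\end{equation}
and $x[0,n]$ is determined by $z[0,n]$ and the array $(q_{ij}(n))_{i<j}$.
\end{lemma}
{\em Proof.} Summing (\ref{one}) over the queues gives (\ref{cons}). The rule
(\ref{inv}) is an involution, so for a single queue, $q(m)$ and the $m^{th}$
output letter determine $q(m-1)$ and the $m^{th}$ input letter. Taking
$m=n,\ldots,1$ recovers the input from the output and $q(n)$. Now undo the
queues one at a time, beginning with the last.
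\hfill$\Box$

\medskip

We record two more properties, which relate $G^{(k)}$ to $G^{(k-1)}$. Each
takes a few lines to check, and this is done in the appendix. For
$x\in\Lambda_k$, write
\begin{equation}\label{yz}
y=G^{(k-1)}(x_1,\ldots,x_{k-1}),\qquad z=G^{(k)}(x),
\end{equation}
with the conventions $y_0=0$ and $y_k=\infty$.

\begin{lemma}\label{rule}
Suppose that $x$ takes a non-zero step at time $n$. If this step is $e_k$, put
$j=0$; otherwise let $e_j$ be the step taken by $y$. Then the step taken by $z$
is $e_i$, where $i$ is the least index greater than $j$ such that
$z_i(n-1)<y_i(n-1)$.
\end{lemma}

\begin{lemma}\label{order}
At all times, $y_{i-1}\le z_i\le y_i$ for $1\le i\le k$. In particular,
$G^{(k)}(x)$ takes its values in $W$.
\end{lemma}

\section{Connection with the Robinson-Schensted algorithm}

Column insertion of a letter into a semistandard tableau is defined as follows
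(see~\cite{fulton}). The letter enters the first column. If it exceeds every
entry there, it is placed at the foot of the column. Otherwise it takes the
place of the smallest entry which is at least as large, and that entry enters
the next column, where the same rule applies.

Given $x\in\Lambda_k$, let $\tau(n)$ be the result of inserting the letters of
$x[0,n]$, in order, into the empty tableau.

\begin{theorem}\label{rs}
For $1\le m\le k$, the entries of $\tau(n)$ which are at most $m$ occupy the
shape $\bigl(G^{(m)}(x_1,\ldots,x_m)(n)\bigr)^*$. In particular, the shape of
$\tau(n)$ is $\bigl(G^{(k)}(x)(n)\bigr)^*$.
\end{theorem}

These $k$ shapes determine the tableau. In the notation of~\cite{oc}, the
$m^{th}$ of them is $(d^{(m)}_1(n),\ldots,d^{(1)}_m(n))$, so this is
Theorem 3.1 of that paper.

\medskip

{\em Proof.} We use induction on $k$, the case $k=1$ being trivial. Let $\tau'$
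be the tableau $\tau$ with its $k$'s erased, and call a column {\em free} if it
contains no $k$. A letter smaller than $k$ treats a box containing $k$ as if it
were empty, except that it sends the $k$ on to the next column. A letter $k$
changes nothing until it reaches a free column, where it stops. Hence, when a
letter $a$ is inserted into $\tau$:
\begin{itemize}
\item[(a)] $\tau'$ undergoes the insertion of $a$ if $a<k$, and is unchanged if
$a=k$;
\item[(b)] the new box of $\tau$ is in the first free column numbered $c$ or
more, where $c$ is the column of the new box of $\tau'$, and $c=1$ if $a=k$.
\end{itemize}
By (a) and the induction hypothesis, the theorem holds for $m<k$.

For $m=k$, suppose that it holds at time $n-1$ and that a letter is inserted at
time $n$. Evaluate the paths (\ref{yz}) at time $n-1$, so that $\tau'$ and
$\tau$ have shapes $y^*$ and $z^*$. For $1\le i\le k$, the columns of height
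$k-i$ in $\tau'$ are those numbered in $(y_{i-1},y_i]$, and such a column is
free if and only if its number exceeds $z_i$. Thus the free columns are those
in the intervals $(z_i,y_i]$. With $j$ as in Lemma~\ref{rule}, we have
$c=y_j+1$. So (b) selects column $z_i+1$, where $i>j$ is least such that
$z_i<y_i$. This column has height $k-i$, and the new box lengthens row $k-i+1$,
whose length was $z_i$. By Lemma~\ref{rule}, this is the step taken by $z$.
\hfill$\Box$

\section{A worked example}

Take $k=3$ and the word $3112322$, which is also used in~\cite{oc}. Passing it
through the three queues by the rule (\ref{inv}) gives
$$\begin{array}{lcl}
\mbox{input} & 3\ 1\ 1\ 2\ 3\ 2\ 2 & \\
\mbox{after }G_{12} & 3\ 2\ 2\ 1\ 3\ 1\ 2 & \quad q_{12}(7)=0\\
\mbox{after }G_{13} & 3\ 2\ 2\ 3\ 1\ 3\ 2 & \quad q_{13}(7)=1\\
\mbox{after }G_{23} & 3\ 3\ 3\ 2\ 1\ 2\ 3 & \quad q_{23}(7)=1.
\end{array}$$
The last line is a chamber path ending at $(1,2,4)$, and (\ref{cons}) reads
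$$(2,3,2)=(1,2,4)+(e_1-e_3)+(e_2-e_3).$$
Column insertion of the input produces the tableau with rows $1123$, $22$ and
$3$. Its shape is $(4,2,1)$. Its 1's and 2's occupy the shape $(3,2)$, in
agreement with the three 2's and two 1's which leave $G_{12}$.

\section{Random walk in a Weyl chamber}

Let $\Prob_u$ be the law of the walk started at $u$, and let $C$ be the
constant in (\ref{idea}). The next lemma is the $k$-dimensional gambler's ruin
formula, and we prove it by the usual martingale argument.

\begin{lemma}\label{ruin}
If $0<p_1<\cdots<p_k$ and $u\in W\cap\Z_+^k$, then
$$\Prob_u(A)=C\,p^{-u}s_{u^*}(p).$$
In particular, $\Prob(A)=C$.
\end{lemma}
{\em Proof.} Put $\delta=(0,1,\ldots,k-1)$ and, for each permutation $\sigma$,
put $r_\sigma=(p_{\sigma(1)}/p_1,\ldots,p_{\sigma(k)}/p_k)$. Define
$$h(u)=p^{-u-\delta}\det\bigl(p_j^{\,u_i+\delta_i}\bigr)
=\sum_\sigma{\rm sgn}(\sigma)\,r_\sigma^{\,u+\delta}.$$
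Since $p^\delta=\prod_{i<j}p_j$, formula (\ref{schur}) shows that
$h(u)=Cp^{-u}s_{u^*}(p)$ on $W\cap\Z_+^k$. Since
$\sum_ip_i(p_{\sigma(i)}/p_i)=1$, each $r_\sigma^{X(n)}$ is a martingale, and
hence so is $h(X(n))$.

Let $T$ be the exit time of $X$ from $W$. By the rearrangement inequality,
$r_\sigma^{\,v}\le1$ for all $v\in W$. As $X(n)+\delta\in W$ for $n\le T$, the
stopped martingale is bounded by $k!$. If $T<\infty$, two coordinates of
$X(T)+\delta$ are equal, so $h(X(T))=0$. On the other hand, $X(n)/n\to p$
almost surely, and $r_\sigma^{\,p}<1$ unless $\sigma$ is the identity, by the
strict form of the same inequality. Hence $h(X(n))\to1$ almost surely. Thus
$h(X(n\wedge T))\to1_A$, and bounded convergence gives $h(u)=\Prob_u(A)$.
\hfill$\Box$

\section{The path-transformation with random words}

{\em Proof of Theorem~\ref{rep}.} Suppose first that $p_1>0$, and let $\gamma$
be a chamber path of length $n$. By Lemma~\ref{back}, distinct inputs of length
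$n$ with output $\gamma$ have distinct arrays $q=(q_{ij})$ of final
queue-lengths, and the input with array $q$ has probability
$p^{\gamma(n)}\prod_{i<j}(p_i/p_j)^{q_{ij}}$. Therefore
\begin{equation}\label{bound}
\Prob(\hat X[0,n]=\gamma)\ \le\
p^{\gamma(n)}\prod_{i<j}\ \sum_{m\ge0}\Bigl(\frac{p_i}{p_j}\Bigr)^m
=\frac1C\,\Prob(X[0,n]=\gamma).
\end{equation}
Sum this inequality over all chamber paths of length $N\ge n$ which extend
$\gamma$. By Lemma~\ref{order}, the left-hand sides add up to
$\Prob(\hat X[0,n]=\gamma)$. Letting $N\to\infty$, and using $C=\Prob(A)$, we
obtain
$$\Prob(\hat X[0,n]=\gamma)\ \le\ \Prob(X[0,n]=\gamma\mid A).$$
Each side sums to one over the chamber paths of length $n$. So equality holds
for every $\gamma$, as required.

If $p_1=0$, then $X_1\equiv0$. The queues $G_{1j}$ have no effect and the
condition $X_1\le X_2$ is void, so the claim reduces to the one for
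$(X_2,\ldots,X_k)$. This has just been proved, or is trivial if $k=2$.
\hfill$\Box$

\medskip

{\em Proof of Theorem~\ref{joint}.} Let $M(\gamma,v)$ be the number of inputs
of length $n$ which end at $v$ and have output $\gamma$. It does not depend on
$p$, and the left-hand side of (\ref{jl}) is $M(\gamma,v)p^v$. If
$0<p_1<\cdots<p_k$, then Theorem~\ref{rep}, the Markov property of $X$ and
Lemma~\ref{ruin} give
\begin{equation}\label{poly}
\sum_vM(\gamma,v)\,p^v=\Prob(\hat X[0,n]=\gamma)
=\frac{p^u\,\Prob_u(A)}{\Prob(A)}=s_{u^*}(p).
\end{equation}
The two ends of (\ref{poly}) are homogeneous polynomials of degree $n$ in $p$.
By scaling they agree on an open cone, so they are identical. Hence
$M(\gamma,v)=\kappa_{u^*v}$, which proves (\ref{jl}) for every $p$.

Summing over $v$ gives $\Prob(\hat X[0,n]=\gamma)=s_{u^*}(p)$ for every $p$.
The Markov property of $\hat X$, and the formulas for $\hat P$ and $J$, follow
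by taking ratios. Finally, for a state $u$, choose a chamber path $\gamma$
ending at $u$, and consider the law of $X(n+1)$ given $\hat X[0,n]=\gamma$.
Conditioning further on $\hat X(n+1)$ shows that it is $(\hat PJ)(u,\cdot)$.
Conditioning instead on $X(n)$ shows that it is $(JP)(u,\cdot)$, because the
next step of $X$ is independent of $X[0,n]$.
\hfill$\Box$

\section{Concluding remarks}

{\em 1. What has been used:}
The proof of Theorem~\ref{rep} needs only three facts about $G^{(k)}$: the
balance equation (\ref{cons}), the fact that the queues can be run backwards,
and the fact that the output lies in $W$. The remaining ingredient,
Lemma~\ref{ruin}, is needed in any case to identify $\hat P$ as the transition
matrix of the conditioned walk~\cite[Lemma 5.2]{oc}. Here that one lemma also
takes the place of Burke's theorem in~\cite{oy}, and of the Robinson-Schensted
bijection in~\cite{oc}.

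{\em 2. The Robinson-Schensted bijection:}
The bijection can now be recovered as a consequence. By the proof of
Lemma~\ref{rule}, we have $q_{ij}=G^{(j-1)}_i-G^{(j)}_i$, where $G^{(m)}$ is
applied to the first $m$ coordinates. By Theorem~\ref{rs}, the final
queue-lengths can therefore be read from $\tau(n)$. Lemma~\ref{back} then shows
that a word is determined by $\tau(n)$ and its sequence of shapes, that is, its
recording tableau. Since $M(\gamma,v)$ is the number of semistandard tableaux
of shape $\gamma(n)^*$ and weight $v$, every pair of tableaux of the same shape
occurs.

{\em 3. Continuous time:}
The Poisson and Brownian statements in~\cite[Sections 7 and 8]{oc} are derived
there from the results of Theorem~\ref{joint}, by running the walk on a Poisson
clock and then applying Donsker's theorem. Those deductions are unaffected, and
we do not repeat them.

\section*{Appendix}

{\em Proof of Lemma~\ref{rule}:}
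In the list (\ref{lex}), each $G_{ik}$ acts on different coordinates from every
later $G_{lm}$ with $m<k$, because $i<l<m<k$. So we may move
$G_{1k},\ldots,G_{k-1,k}$ to the end of the list, in this order, without
changing the output or any queue-length. The maps which precede them make up
$G^{(k-1)}$. Thus $z$ is obtained by passing $(y_1,\ldots,y_{k-1},x_k)$ through
$G_{1k},\ldots,G_{k-1,k}$. Of these, only $G_{ik}$ alters the coordinate $i<k$,
so by (\ref{one}),
\begin{equation}\label{gap}
q_{ik}=y_i-z_i .
\end{equation}
Now follow a letter through these queues, using (\ref{inv}). A letter $j<k$ is
untouched until it reaches $G_{jk}$, which turns it into $k$. So in both cases
of the lemma, a letter $k$ meets the queues $G_{ik}$ with $j<i<k$ in turn. It
passes the empty ones unchanged. The first non-empty one turns it into $i$,
after which it is untouched. If they are all empty, it leaves as $k$. By
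(\ref{gap}) and the convention $y_k=\infty$, this is the stated rule.
\hfill$\Box$

\medskip

{\em Proof of Lemma~\ref{order}:}
By induction on $k$, we may assume that $y_1\le\cdots\le y_{k-1}$ at all times.
The inequalities $z_i\le y_i$ follow from (\ref{gap}), and $y_0\le z_1$ is
trivial. For $1\le j<k$, the inequality $y_j\le z_{j+1}$ holds at time zero,
and can first fail only at a time when $y_j$ increases and $z_{j+1}$ does not.
By Lemma~\ref{rule}, we have $z_{j+1}=y_{j+1}$ just before such a step. Neither
of these two coordinates moves, so after the step $z_{j+1}=y_{j+1}\ge y_j$.
Hence the inequality never fails, and $z_j\le y_j\le z_{j+1}$ for all $j<k$.
\hfill$\Box$

\end{document}
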